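\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\Tr{\mathrm{Tr}\,}
\newcommand\curl{\mathrm{curl}}

\begin{document}
\title{The Odderon at Any Coupling: Supersymmetry, Analyticity and AdS/CFT Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In planar ${\cal N}=4$ Yang-Mills theory, the Reggeized {\em Kalb-Ramond field} has been assigned the {\em Odderon} intercept $1-8/\sqrt\lambda$. We show that this trajectory is a superpartner of the twist-three $sl(2)$ trajectory. The relation holds at every coupling, and it corrects the intercept, already at first order, to $1-9/(2\sqrt\lambda)$. A count of string states shows that this multiplet and the Bartels-Lipatov-Vacca Odderon are the only $C$-odd vacuum exchanges near $j=1$ at strong coupling. We also give the corrected diffusion kernel in $AdS$ in closed form.
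\end{abstract}

\section{Forward Scattering, Gauge/String Duality and the Odderon}

At high energy, the difference between particle and antiparticle scattering is carried by the Odderon, the $C=-1$ partner of the Pomeron. We study it in planar ${\cal N}=4$ supersymmetric Yang-Mills theory. The dual is type IIB string theory on $AdS_5\times S^5$, with $R^2=\sqrt\lambda\,\alpha'$ and $\lambda=g_{YM}^2N_c$. By an Odderon we mean a single-trace Regge trajectory which is $C$-odd, has odd signature and is an $SO(6)$ singlet.

A conformal primary has a dimension $\Delta$ and Lorentz spins $(j_L,j_R)$. We write $j=j_L+j_R$ and $\ell=j_L-j_R$. A trajectory is a continuation in $j$ at fixed {\em transverse spin} $\ell$~\cite{CGP,Chang}. The pair $(\Delta-2,\ell)$ labels a representation of $SL(2,C)$, the isometry group of the transverse Euclidean $AdS_3$. Shadow symmetry acts as $(\Delta,\ell)\to(4-\Delta,-\ell)$. The graviton $G_{++}$ has $\ell=0$, while the Kalb-Ramond field $B_{+\perp}$ has $\ell=\pm1$.

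The Pomeron is well understood. Let $\Delta_J(S)$ be the dimension of the lowest operator ${\cal O}_{J,S}=\Tr D_+^SZ^J+\cdots$ of even spin $S$, and let $S_J(y)$ be the inverse function. It is even in $y$, and $S_J(J)=0$. Supersymmetry relates the Reggeized graviton of Ref.~\cite{BPST} to this function by $j=2+S_2(\Delta-2)$. Integrability then determines the trajectory at any coupling~\cite{Basso,GLSV}.

For the Odderon, two solutions are known at weak coupling. That of Janik and Wosiek has intercept slightly below one~\cite{JW}. That of Bartels, Lipatov and Vacca (BLV) has intercept one~\cite{BLV}. At strong coupling, Brower, Djuri\'c and Tan~\cite{BDTtalk,BDT} Reggeized the supergravity equation for the two-form and found
\be
j=1+\frac{(\Delta-2)^2-m^2}{2\sqrt\lambda}\;,\qquad m^2=16,\ 0\;.
\label{old}
\ee
They set the resulting intercepts, $1-8/\sqrt\lambda$ and $1$, against the two perturbative solutions. The first intercept was extended to order $\lambda^{-3}$ in Ref.~\cite{BCDRT}, by a prescription which amounts to $j_0=1+S_4(0)$. It has been used in phenomenology~\cite{AHM,HMZ}, and the most recent strong coupling expansion still quotes the identification with $J=4$~\cite{Drukker}. Separately, Klabbers, Preti and Sz\'ecs\'enyi computed $S_3(y)$ non-perturbatively, and left the Odderon as an open problem~\cite{KPS}.

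\section{Conformal Odderon, Supersymmetry and Analyticity}

We find that the $m^2=16$ solution in Eq.~(\ref{old}) must be replaced. At every coupling, there are four Odderon trajectories governed by the {\em twist-three} function:
\be
\begin{array}{ll}
j=1+S_3(\Delta-3)\;,\qquad & |\ell|=1\;,\\[2pt]
j=1+S_3(\Delta-1)\;, & |\ell|=1\;,\\[2pt]
j=1+S_3(\Delta-2)\;, & \ell=0\quad\hbox{(twice)}\;.
\end{array}
\label{main}
\ee
The first is the Reggeized Kalb-Ramond field: at $j=1$ it passes through the $\Delta=6$ operator dual to the two-form with $m^2=16$. All four have the same $J$-plane branch point,
\begin{align}
j_0^{(-)}=1+S_3(0)={}&1-\frac{9}{2\sqrt\lambda}-\frac{9}{4\lambda}+\frac{27}{8\lambda^{3/2}}+\frac{783+1944\zeta_3}{64\lambda^2}+\frac{7209+23328\zeta_3}{256\lambda^{5/2}}\nonumber\\
&+\frac{36531+71928\zeta_3-48600\zeta_5}{512\lambda^3}+O(\lambda^{-7/2})\;.
\label{intercept}
\end{align}
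At strong coupling there is exactly one further Odderon within $O(1/\sqrt\lambda)$ of $j=1$, namely the BLV trajectory. Table~\ref{tab} collects the intercepts.

The function $S_3$ and its expansion are known. What is new is that it gives the Odderon, that the list is complete, and the kernel of Sec.~\ref{sec:kernel}. We use two standard assumptions, both already made in Refs.~\cite{BDT,BCDRT}. One is that a family of operators has a unique Regge continuation in $j$. The other is that trajectories reduce to those of the flat-space string as $\lambda\to\infty$. Eq.~(\ref{main}) needs only the first.

\begin{table}[h]
\begin{center}
\begin{tabular}{||l||l|l|l||}
\hline\hline
 & Weak Coupling & Strong Coupling & Refs.~\cite{BDTtalk,BDT}\\
\hline\hline
$C=+1$ & $1+(\ln2)\lambda/\pi^2$ & $2-2/\sqrt\lambda$ & $2-2/\sqrt\lambda$\\
\hline\hline
$C=-1$, BLV & $1$ & $1$ & $1$\\
$C=-1$, Kalb-Ramond & $-1+\sqrt\lambda/2\pi$ & $1-9/(2\sqrt\lambda)$ & $1-8/\sqrt\lambda$\\
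\hline\hline
\end{tabular}
\caption{Intercepts to first order. The last column lists the earlier strong coupling values. The last row follows from Eq.~(\ref{main}).}\label{tab}
\end{center}
\end{table}

\subsection{Flat-Space Count for the $C=-1$ Sector}
\label{sec:flat}

For $\lambda\to\infty$, a string state of level $N$ has $\Delta\simeq2\sqrt N\lambda^{1/4}$. Its $SO(9)$ polarization decomposes under $SO(4)\times SO(5)$. The first factor gives the Lorentz spins of the operator. An $SO(5)$ representation gives one operator for each of its occurrences in an $SO(6)$ representation~\cite{BMS,GHJS}. In particular, $SO(6)$ singlet primaries correspond one-to-one to $SO(5)$ singlet polarizations. A trajectory which stays within $O(1/\sqrt\lambda)$ of $j=1$ at finite $\Delta$ has the flat limit $j=1+\alpha't/2$. We therefore count $C$-odd singlets with $j=2N+1$.

Consider first the left-movers, in the light-cone Green-Schwarz description. Let $j$ be the angular momentum in one transverse plane, with complex coordinate $z$, and weight a state by $q^{N+1-j}$. The zero modes give $1+4q^{1/2}+6q+\cdots$. Among the oscillators, $\alpha^z_{-1}$ has weight $1$, and four fermionic modes of level one have weight $q^{1/2}$. The six $\alpha^a_{-1}$ orthogonal to the plane and $\alpha^z_{-2}$ have weight $q$. All the others cost at least $q^{3/2}$. The oscillators thus give $1+4q^{1/2}+13q$ for $N\ge2$, and $1+4q^{1/2}+6q$ for $N=1$. In total,
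\be
1+8q^{1/2}+35q+\cdots\quad(N\ge2)\;,\qquad 1+8q^{1/2}+28q+\cdots\quad(N=1)\;.
\label{count}
\ee

By supersymmetry, a massive level has the form $({\bf44}+{\bf84}+{\bf128})\otimes V_N$. Under the $SO(7)$ which commutes with $j$, the first factor is $1+{\bf8}\,q^{1/2}+({\bf7}+{\bf21})\,q+\cdots$. Dividing (\ref{count}) by it, we see that $V_N$ has one highest state, with $j=N-1$. For $N\ge2$ it has just seven more states through order $q$. These must belong to the same symmetric tensor of rank $N-1$, so they form a vector ${\bf7}'$. The left-movers are therefore
\be
1+{\bf8}\,q^{1/2}+({\bf7}+{\bf21}+{\bf7}')\,q+\cdots\;,
\ee
with ${\bf7}'$ absent for $N=1$.

Charge conjugation is $\Omega(-1)^{F_L}$, which reverses the signs of the NS-NS and R-R two-forms. On bosonic states it simply interchanges the left and right factors. Hence the unique state with $j=2N+2$ is $C$-even. Using $\wedge^2{\bf8}={\bf7}+{\bf21}$, the $C$-odd states with $j=2N+1$ are
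\be
({\bf7}+{\bf21}+{\bf7}')_{\rm NS\hbox{-}NS}+({\bf7}+{\bf21})_{\rm R\hbox{-}R}\;.
\label{odd}
\ee
They are Lorentz highest weights, since no $C$-odd state has larger $j$. Now break $SO(7)$ to $SO(2)_\ell\times SO(5)$. A ${\bf7}$ contains two $SO(5)$ singlets, with $\ell=\pm1$. A ${\bf21}$ contains one, with $\ell=0$. The numbers of $C$-odd singlet primaries with $j=2N+1$ are thus
\be
n_{\ell=+1}=n_{\ell=-1}=\begin{cases}2\;,&N=1\;,\\3\;,&N\ge2\;,\end{cases}\qquad\qquad n_{\ell=0}=2\;.
\label{numbers}
\ee
Unlike the graviton trajectory, the Kalb-Ramond trajectory is degenerate with others of the same quantum numbers. The curvature and the five-form can mix them at the order at which the intercept is first shifted. Supersymmetry solves this mixing problem.

\subsection{Supersymmetry and the Kalb-Ramond Operator}
\label{sec:susy}

For even $S\ge2$ and $\lambda>0$, the operator ${\cal O}_{J,S}$ lies in a long multiplet. Its superprimary ${\cal P}$ has dimension $\Delta_J-2$, spins $j=S-2$ and $\ell=0$, and $SO(6)$ representation $[0,J-2,0]$~\cite{DO,BS}. Modulo conformal descendants, the supercharges $Q^A_\alpha$ and $\bar Q_{A\dot\alpha}$ anticommute. The conformal primaries then form the product of their exterior algebra with the representation of ${\cal P}$. We choose $Q^{1,2}$ and $\bar Q_{3,4}$ to raise the charge carried by $Z$. With ${\cal P}$ at highest weight,
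\be
{\cal O}_{J,S}\propto Q^1_+Q^2_+\bar Q_{3\dot+}\bar Q_{4\dot+}\,{\cal P}\;.
\label{OfromP}
\ee

The states of largest spin are
\be
T=\prod_{A=1}^4Q^A_+\bar Q_{A\dot+}\;{\cal P}\;,\qquad(\Delta,j,\ell)=(\Delta_J+2,\,S+2,\,0)\;.
\ee
They lie in $[0,J-2,0]$ and are the recurrences of the Kaluza-Klein gravitons. There are two ways to reach $j=S+1$. One is to lower the spin of ${\cal P}$, which leaves the $SO(6)$ representation unchanged. The other is to make two of the following moves, each of which lowers $j$ by $1/2$:
\be
\begin{array}{l|cccc}
 & a:\ \hbox{drop }Q_+ & b:\ \hbox{add }Q_- & c:\ \hbox{drop }\bar Q_{\dot+} & d:\ \hbox{add }\bar Q_{\dot-}\\
\hline
SO(6) & \bar{\bf4} & {\bf4} & {\bf4} & \bar{\bf4}\\
\delta\Delta & -1/2 & +1/2 & -1/2 & +1/2\\
\delta\ell & -1/2 & -1/2 & +1/2 & +1/2
\end{array}
\ee
The moves anticommute, so there are $120$ pairs:
\be
\begin{array}{c|c|c}
\hbox{pair} & SO(6) & (\delta\Delta,\delta\ell)\\
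\hline
dd,\ bb & {\bf6} & (+1,\pm1)\\
cc,\ aa & {\bf6} & (-1,\pm1)\\
bc,\ ad & {\bf6}+{\bf10},\ \ {\bf6}+\overline{\bf10} & (0,0)\\
cd,\ ab & {\bf1}+{\bf15} & (0,\pm1)\\
bd,\ ac & {\bf1}+{\bf15} & (\pm1,0)
\end{array}
\label{pairs}
\ee
A singlet occurs only if $[0,J-2,0]$ appears in the middle column, that is, for $J=2$ or $J=3$. The $J=2$ multiplet is that of the Pomeron and is $C$-even. The $J=4$ multiplet has no singlet of this spin at all.

For $J=3$, each ${\bf6}$ in (\ref{pairs}) gives one singlet. These six states are Lorentz highest weights, because a raising operator would map them to a singlet with $j=S+2$, and $T$ is a ${\bf6}$. So for every odd $j\ge3$ we have singlet primaries with
\be
\Delta=\Delta_3(j-1)+\begin{cases}3\;,&\ell=\pm1\;,\\1\;,&\ell=\pm1\;,\\2\;,&\ell=0\ \ \hbox{(twice)}\;.\end{cases}
\label{dims}
\ee

They are $C$-odd. Indeed, $C$ acts on every field as $\Phi\to-\Phi^T$ and commutes with the supercharges. On a trace of three fields it is minus the reversal of their order. Reversal takes the Bethe creation operator $B(u)$ to $\pm B(-u)$. The $S$ roots of the lowest state come in pairs $\pm u$, so ${\cal O}_{3,S}$ is even under reversal and has $C=-1$.

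It remains to locate the Kalb-Ramond field. Let $\Pi$ project onto singlet conformal primaries, and define
\be
{\cal B}_S=\Pi\;Q^3_+Q^4_+\,\bar Q_{1\dot+}\bar Q_{2\dot+}\,\bar Q_{1\dot-}\bar Q_{2\dot-}\;{\cal O}_{3,S}\;,\qquad S=0,2,4,\dots
\label{B}
\ee
For $S\ge2$, Eq.~(\ref{OfromP}) gives ${\cal B}_S\propto\Pi\,\bar Q_{1\dot-}\bar Q_{2\dot-}T$. Here the lowest weight of one ${\bf6}$ multiplies the highest weight of another, so the singlet part is non-zero. This is the pair $dd$, in the first line of (\ref{dims}).

For $S=0$, the operator ${\cal O}_{3,0}=\Tr Z^3$ is half-BPS. Its multiplet contains exactly one singlet with $(\Delta,j,\ell)=(6,1,1)$~\cite{DO}. This is the operator $d_{abc}F^a_{\mu\nu}F^b_{\rho\sigma}F^{c\,\rho\sigma}+\cdots$, dual to the two-form with $m^2=16$~\cite{KRvN,DT,FLZ}. Only the eight charges $Q^{3,4}_\alpha$ and $\bar Q_{1,2\,\dot\alpha}$ act on $\Tr Z^3$, and the product in (\ref{B}) is the only one with the required weights. Hence ${\cal B}_0$ is the Kalb-Ramond operator, and the ${\cal B}_S$ are its Regge recurrences.

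\subsection{Regge Continuation and Completeness}

Eq.~(\ref{dims}) holds at all odd $j\ge3$, so it holds for the continuations in $j$. Inverting it gives Eq.~(\ref{main}). Each curve is stationary where the argument of $S_3$ vanishes. There $\Delta(j)$ has a square-root branch point, at $j_0^{(-)}=1+S_3(0)$. Equivalently, {\em the Odderon intercept lies exactly one unit below that of the first Kaluza-Klein mode of the Pomeron}.

The first order needs no input from integrability. The trajectory of $T$ is non-degenerate in flat space, so the diffusion argument of Ref.~\cite{BPST} applies to it. It gives $S_J(y)\simeq(y^2-J^2)/2\sqrt\lambda$~\cite{BCDRT}. With $x=\Delta-2$, the two trajectories with $|\ell|=1$ become
\be
2\sqrt\lambda\,(j-1)=(x-4)(x+2)\;,\qquad 2\sqrt\lambda\,(j-1)=(x+4)(x-2)\;.
\label{parabolas}
\ee
Both have the minimum $j=1-9/(2\sqrt\lambda)$.

We can now compare with the count (\ref{numbers}). Since $\Delta_3(2N)\simeq2\sqrt N\lambda^{1/4}$, the operators (\ref{dims}) with $j=2N+1$ lie at level $N$. They account for every state in (\ref{numbers}) at $N=1$. For $N\ge2$ they leave one state for each sign of $\ell=\pm1$. Exactly one more trajectory therefore exists.

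That trajectory is known. The planar BLV Odderon is the BFKL trajectory of conformal spin one~\cite{CH,CHH}. It passes through $(\Delta,j)=(2,1)$ at all couplings~\cite{AGS}, which the curves (\ref{parabolas}) do not. It is thus the remaining one, and the list is complete. Parity and shadow symmetry map it to itself, so it is even in $x$. Its flat limit then gives $2\sqrt\lambda\,(j-1)=x^2$, which confirms the $m^2=0$ solution of Eq.~(\ref{old}).

Supergravity provides a check. At $j=1$ the product of the three mass-shell conditions with $\ell=1$ is
\be
x^2\,(x^2-16)\,(x^2-4)=0\;.
\ee
The first two factors are the two-form masses $m^2=0,16$ of Ref.~\cite{KRvN}. The last belongs to the second line of (\ref{dims}) and its shadow, where the first local operator has $j=3$.

The check extends to all harmonics $[0,k,0]$ on $S^5$. In (\ref{pairs}), the pair $dd$ at $J=k+3$ and the pair $cc$ at $J=k+1$ both contain this representation. At $S=0$ they give $x=k+4$ and $x=k$, which are the two supergravity towers $m^2=(k+4)^2$ and $m^2=k^2$. The intercepts of these towers are accordingly $1+S_{k+3}(0)$ and, for $k\ge1$, $1+S_{k+1}(0)$.

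We can also see where Eq.~(\ref{old}) fails. The wave equation at $j=1$ fixes only the points $x=\pm4$, and Eq.~(\ref{old}) joins them by a single even parabola. But parity and shadow symmetry require only that the {\em set} of curves be even in $x$. They exchange the two curves in (\ref{parabolas}), so that $x=4$ and $x=-4$ lie on different trajectories. (For the interplay of shadow symmetry and supersymmetry in scalar correlators, see Ref.~\cite{LRZ}.)

The first massive level decides between the two possibilities directly. At $j=3$, Eq.~(\ref{old}) predicts $\Delta=2\lambda^{1/4}+2+O(\lambda^{-1/4})$. By (\ref{numbers}) and (\ref{dims}), the only $C$-odd singlets of that level with $j=3$ and $\ell=1$ have
\be
\Delta=2\lambda^{1/4}+1+O(\lambda^{-1/4})\;,\qquad\Delta=2\lambda^{1/4}+3+O(\lambda^{-1/4})\;.
\ee
The earlier trajectory passes through neither.

\subsection{From Strong to Weak Coupling}

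Every result for the twist-three trajectory is now a result for the Odderon. Basso's slope function~\cite{Basso} gives the exact slope at the Kalb-Ramond point,
\be
\left.\frac{d\Delta}{dj}\right|_{j=1}=\frac{\sqrt\lambda}{3}\,\frac{I_3'(\sqrt\lambda)}{I_3(\sqrt\lambda)}\;.
\ee

For the expansion in $\epsilon=1/\sqrt\lambda$ we take the following from Refs.~\cite{Basso,GLSV,BM}, specialized to $J=3$:
\begin{align}
\tfrac{\epsilon}{2}\,(\Delta_3^2-9)&=b_1S+\epsilon\,b_2S^2+\epsilon^2b_3S^3+O(\epsilon^3S^4)\;,\label{input}\\
b_1&=1-\tfrac12\epsilon+\tfrac{35}{8}\epsilon^2+\tfrac{35}{8}\epsilon^3-\tfrac{385}{128}\epsilon^4-\tfrac{805}{32}\epsilon^5+\cdots\;,\nonumber\\
b_2&=\tfrac34+\tfrac{3-24\zeta_3}{16}\,\epsilon-\tfrac{67+72\zeta_3}{32}\,\epsilon^2+\tfrac{123\zeta_3+210\zeta_5-123}{16}\,\epsilon^3+\cdots\;,\nonumber\\
b_3&=-\tfrac{3}{16}+\tfrac{60\zeta_3+60\zeta_5-9}{32}\,\epsilon+\cdots\;.\nonumber
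\end{align}
Beyond the slope $b_1$, these coefficients rest on the curvature function, on semiclassical strings and on an assumed polynomial dependence on the charges. Put $h=(y^2-9)/2$ and iterate $S=\epsilon h-(b_1-1)S-\epsilon b_2S^2-\epsilon^2b_3S^3$. This gives
\begin{align}
S_3(y)={}&h\epsilon+\tfrac12h\epsilon^2-\Big(\tfrac{33}{8}h+\tfrac34h^2\Big)\epsilon^3-\Big(\tfrac{69}{8}h+\tfrac{21-24\zeta_3}{16}h^2\Big)\epsilon^4\nonumber\\
&+\Big(\tfrac{1863}{128}h+\tfrac{337+144\zeta_3}{32}h^2+\tfrac{21}{16}h^3\Big)\epsilon^5\nonumber\\
&+\Big(\tfrac{2871}{32}h+\tfrac{5325-2784\zeta_3-1680\zeta_5}{128}h^2+\tfrac{129-204\zeta_3-60\zeta_5}{32}h^3\Big)\epsilon^6+O(\epsilon^7)\;.
\end{align}
The Kalb-Ramond trajectory is $j=1+S_3$ with $h=\Delta(\Delta-6)/2$. Setting $h=-9/2$ gives Eq.~(\ref{intercept}). Three further orders of $S_3(0)$ are available in Ref.~\cite{Drukker}. The correction is not small: at $\lambda=100$, Eq.~(\ref{intercept}) gives $0.54$, while $1+S_4(0)$ gives $0.19$.

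At weak coupling, Ref.~\cite{KPS} finds $S_3(0)=-2+2g+O(g^2)$, with $g=\sqrt\lambda/4\pi$. It also connects this branch numerically to the strong coupling one, over the range $10^{-3}\le g\le10$. Therefore
\be
j_0^{(-)}=-1+\frac{\sqrt\lambda}{2\pi}+O(\lambda)\;.
\ee
Given that numerical continuation, the Kalb-Ramond Odderon is not the Janik-Wosiek Odderon, whose intercept tends to $+1$. Nor is there any other trajectory near $j=1$ at strong coupling to which the Janik-Wosiek solution could connect.

\section{Diffusion in AdS and the Odderon Kernel}
\label{sec:kernel}

The four trajectories (\ref{main}) can be assembled into one diffusion operator. Take the transverse $AdS_3$ with unit radius, $ds^2=(dz^2+dx_\perp^2)/z^2$. On complex vector fields define
\be
{\cal L}_\pm={\rm grad}\,{\rm div}+(1\pm i\,\curl)^2\;.
\ee
A transverse mode with $\curl=\nu$ carries the representation $(\Delta-2,\ell)=(i\nu,1)$, and on it ${\cal L}_\pm=(\Delta-2\pm1)^2$. The gradient of a scalar mode with $\nabla^2=-1-\nu^2$ carries $(i\nu,0)$, and on it ${\cal L}_\pm=(\Delta-2)^2$. The two propagators
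\be
G_\pm(j)=\frac{1}{\Delta_3(j-1)^2-{\cal L}_\pm}
\label{G}
\ee
therefore have their poles on precisely the curves (\ref{main}), with the right multiplicities. As for the Pomeron, the residues are to be supplied by impact factors. In the diffusion limit,
\be
2\sqrt\lambda\;G_\pm(j)=\frac{1}{j-1-({\cal L}_\pm-9)/2\sqrt\lambda}\;.
\ee
This replaces the propagator of Refs.~\cite{BDTtalk,BDT}, which has $\square_{Maxwell}-16$ in place of ${\cal L}_\pm-9$.

To invert the operator, introduce the connection ${\cal D}_vA=\nabla_vA\pm i\,v\times A$, familiar from three-dimensional gravity~\cite{Witten}. Its Laplacian is ${\cal D}^2=\nabla^2\pm2i\,\curl+2$. Since $\nabla^2={\rm grad}\,{\rm div}-\curl^2-2$ on vectors in $AdS_3$, we have ${\cal L}_\pm={\cal D}^2+1$.

In the frame $e_1=z\partial_1$, $e_2=z\partial_2$, $e_3=z\partial_z$, the Levi-Civita connection is $(e_1dx^2-e_2dx^1)\times/z$. Hence
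\be
{\cal D}=d+\frac{H\,dz+E\,dw}{z}\;,\qquad H=\pm i\,e_3\times\;,\quad E=(e_1\pm ie_2)\times\;,\quad w=x^2\pm ix^1\;.
\ee
The matrix $H$ has eigenvalues $0,\pm1$, and $[H,E]=E$, $E^3=0$. It follows that
\be
U_\pm=z^{-H}\,e^{-(w-w')E}\,z'^{\,H}
\ee
satisfies ${\cal D}U_\pm=0$, so the connection is flat. In this parallel frame ${\cal L}_\pm$ acts on each component as the scalar operator $\nabla^2+1$. With $\xi$ the geodesic distance, the decaying Green function for ${\rm Re}\,\Delta_3>1$ is then
\be
G_\pm(z,x_\perp,z',x'_\perp;j)=\frac{e^{-\Delta_3(j-1)\,\xi}}{4\pi\sinh\xi}\;U_\pm\;,\qquad\cosh\xi=\frac{z^2+z'^2+|w-w'|^2}{2zz'}\;.
\label{closed}
\ee
At $w=w'$ the eigenvalues of $U_\pm$ are $1$ and $e^{\pm\xi}$. The three components thus fall off as $e^{-(\Delta-2)\xi}/\sinh\xi$, with the three dimensions in (\ref{dims}).

Eq.~(\ref{closed}) depends on $j$ only through $\Delta_3(j-1)$. This removes a possible ambiguity, since the curves (\ref{parabolas}) have their minima away from $\Delta=2$. At $\Delta_3=1$ a single pole reaches the real $\nu$ axis, but no singularity results. The branch point is at $\Delta_3=0$, where two poles pinch the contour. In the diffusion limit, with $\tilde s=zz's$ and $\tau=(\ln\tilde s)/2\sqrt\lambda$, the Mellin transform is the heat kernel
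\be
\int\frac{dj}{2\pi i}\;\tilde s^{\,j}\;2\sqrt\lambda\;G_\pm(j)=\tilde s^{\,1-9/(2\sqrt\lambda)}\;\frac{\xi}{\sinh\xi}\;\frac{e^{-\xi^2/4\tau}}{(4\pi\tau)^{3/2}}\;U_\pm\;.
\ee

The same intercept governs the forward direction. The matrix $U_\pm$ is a polynomial in the complex impact parameter $w-w'$, so its angular average is $(z'/z)^H$. After this average $d^2b=2\pi zz'\sinh\xi\,d\xi$, and
\be
\int d^2b\;G_\pm=\frac{zz'}{2\Delta_3}\;e^{-\Delta_3|\ln(z/z')|}\,\Big(\frac{z'}{z}\Big)^H\;.
\ee
Again there is no singularity at $\Delta_3=1$, and the kernel at $t=0$ behaves as $s^{j_0^{(-)}}/\sqrt{\ln s}$.

These kernels, with the odd signature factor, are the input for the $C=-1$ eikonal. At strong coupling the BLV Odderon leads in the channel $|\ell|=1$, and the Kalb-Ramond Odderon is smaller by $s^{-9/(2\sqrt\lambda)}$, up to logarithms. In the channel $\ell=0$, the twist-three multiplet is the leading $C$-odd vacuum exchange. We have not computed the couplings to hadrons, nor treated confinement, which breaks the superconformal symmetry used here. In a confining dual that approaches $AdS_5\times S^5$ in the ultraviolet, the diffusion operator in that region should be ${\cal L}_\pm-9$.

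\end{document}
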